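\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}
\usepackage[alphabetic]{amsrefs}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\de}{\partial}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{How Many Links Fit in a Higher-Dimensional Box?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Freedman \cite{box} proved that fewer than $e^{\gamma\epsilon^{-3}}$ non-split links, split from one another, fit in the unit 3-cube if the components of each stay $\epsilon$ apart. Manin and Portnoy \cite{mp} showed that this order is attained. Freedman's argument is confined to dimension three; in higher dimensions his earlier note \cite{packing} covers links with odd linking number. We prove the bound $e^{\gamma\epsilon^{-d}}$ in every dimension $d\geq3$ and every codimension at least two, with $\gamma$ independent of the link types, for links that no singular sphere separates. For $d=3$ this is Freedman's theorem, and the order is sharp for every $d$. The bound also holds for codimension two links with freely indecomposable group and, when $d=4$, for links that are not stably split. With embedded spheres in place of singular ones, there is no bound at all in any dimension $d\geq5$. For $d\geq44$, a single non-split link of two $(d-2)$-spheres can be packed arbitrarily many times.
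\end{abstract}

\maketitle

\section{Embedding Links in Any Dimension}

Fix $d\geq3$ and regard the unit cube as $I^d\subset\R^d\subset S^d$. A \emph{link} is a smooth closed submanifold with at least two components, each of codimension at least two. The components may have different dimensions and need not be spheres. Following \cite{box}, a link $L$ is \emph{true} if no smoothly embedded $(d-1)$-sphere in its complement has components on both sides. We call $L$ \emph{strongly true} if every map $S^{d-1}\to\R^d\setminus L$ has the same winding number around all components. An \emph{$\epsilon$-packing} is a list of links $L_1,\dots,L_N\subset I^d$, lying in the interiors of pairwise disjoint smooth closed balls $D_i\subset S^d$, such that distinct components of the same $L_i$ are at distance at least $\epsilon$.

\begin{theorem}\label{main}
Let $n=\lfloor\sqrt d/\epsilon\rfloor+1$. Every $\epsilon$-packing of strongly true links in $I^d$ satisfies
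\[
N\leq(2n+1)^d\,2^{n^d}.
\]
In particular $N<e^{\gamma\epsilon^{-d}}$, where $\gamma$ depends only on $d$.
\end{theorem}

When $d=3$, the complement in $S^3$ of a true link has $\pi_2=0$ by the sphere theorem \cite{papa}. True links are then strongly true, so Theorem \ref{main} contains Theorem 1 of \cite{box}, with an explicit constant. In any dimension, a two-component link is strongly true if a cycle separating its components pairs nontrivially with a cup or Massey product of rational cohomology classes of positive degree, since such products vanish on spheres.

Section \ref{more} gives the same bound for two further classes of links. Sections \ref{many} and \ref{one} show that for $d\geq5$ the word ``strongly'' cannot be dropped, and Section \ref{hopf} shows that the order of growth is correct. Two questions remain unsettled: whether the bound holds for all true links when $d=4$, and whether it can fail for a single link type when $4\leq d\leq43$.

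We keep the coloring argument of \cites{packing,box}. The cutting and pasting of surfaces in \cite{box} is replaced by the following lemma. In this section homology is rational, and a class is \emph{spherical} if it lies in the span of the Hurewicz image.

\begin{lemma}\label{wedge}
Let $Y$ be a CW complex with $r<\infty$ cells, and let $f\colon Y\to W=X_1\vee\dots\vee X_m$ be a map to a wedge of connected CW complexes. Let $f_i$ be $f$ followed by the retraction to $X_i$. All but at most $r$ indices $i$ have both of the following properties.
\begin{enumerate}
\item[(i)] A loop in $X_i$ which is freely homotopic in $W$ to the image of a loop in $Y$ is null-homotopic.
\item[(ii)] For every $k\geq2$, all classes in $f_{i*}H_k(Y)\subset H_k(X_i)$ are spherical.
\end{enumerate}
\end{lemma}

\begin{proof}
Treating components separately, we may assume $Y$ is connected. Form wedges by joining a central point $w$ to each summand by an edge.

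Put $G_i=\pi_1X_i$ and $\Gamma=f_*\pi_1Y\subset G_1*\dots*G_m$. Discard the indices for which $\Gamma$ meets a conjugate of $G_i$ nontrivially. By the Kurosh subgroup theorem, each contributes its own nontrivial factor to a free product decomposition of $\Gamma$. By Grushko's theorem, their number is at most the rank of $\Gamma$, hence at most the number of 1-cells of $Y$. The remaining indices satisfy (i).

Lift $f$ to the cover $\hat W$ of $W$ with group $\Gamma$. For each remaining $i$, the preimage of $X_i$ is a disjoint union of copies of its universal cover. Let $X_i'$ be the wedge of these copies, with its natural map to $X_i$. Define $\hat W\to\bigvee X_i'$ by the identity on these copies, by a constant on the preimages of $w$ and of the discarded summands, and arbitrarily on the edges. For $k\geq2$, the group $H_k(\hat W)$ is the direct sum of the homology groups of the preimages of the summands. Hence $f_i$ and the composite $Y\to\hat W\to\bigvee X_j'\to X_i'\to X_i$ agree on $H_k$. It therefore suffices to prove (ii) for simply connected summands, with at most $\sum_{k\geq2}\dim H_k(Y)$ exceptions.

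Assume then that all $X_i$ are simply connected, and replace $f$ by a fibration $E\to W$ with $E\simeq Y$. The fiber $F$ over $w$ is path connected. Let $E_i$ be the part of $E$ over $X_i$ and its edge. By excision,
\[
H_*(E,F)=\bigoplus_iH_*(E_i,F),
\]
and these groups vanish in degrees $0$ and $1$. The images of the maps $H_*(E_i)\to H_*(E_i,F)$ lie in different summands, and all lie in the image of $H_*(E)$. So at most $\sum_{k\geq2}\dim H_k(Y)$ of them are nonzero.

Fix $i$ for which this image is zero, and let $C$ be the mapping cone of $F\to E_i$. It is simply connected, because $\pi_1F\to\pi_1E_i$ is onto. The natural map $C\to\Sigma F$ induces the boundary map of the pair $(E_i,F)$, so it is injective on homology. All reduced homology of the suspension of a path connected space is spherical \cite{fht}*{Theorem 24.5}. We may therefore choose a wedge of spheres $S$, of dimensions at least two, and extend $C\to\Sigma F$ to a homology isomorphism $C\vee S\to\Sigma F$. By the Whitehead--Serre theorem it is also an isomorphism on rational homotopy groups. Thus all reduced homology of $C\vee S$, and so of its retract $C$, is spherical. Finally, $f_{i*}$ factors as
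\[
H_k(E)\to H_k(E,F)\to H_k(E_i,F)=H_k(C)\to H_k(X_i),
\]
and the last arrow is induced by a continuous map. This proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Divide a cube slightly larger than $I^d$ into $n^d$ closed cubes of diameter less than $\epsilon$. Write $L_i=A_i\cup B_i$, where $A_i$ is one component and $B_i$ is the rest. Let $U_i$ be the union of the small cubes meeting $A_i$. It contains $A_i$ in its interior and misses $B_i$. There are at most $2^{n^d}$ possibilities for $U_i$. Fix one, $U$, and keep only the indices with $U_i=U$.

The frontier $Y$ of $U$ is a complex with at most $(2n+1)^d$ cells, and it misses all these links. Put $X_i=(D_i\setminus L_i)/\de D_i$. Collapsing everything outside the balls gives a map
\[
f\colon Y\to\bigvee_iX_i .
\]
The collapse $S^d\setminus L_i\to X_i$ crushes a ball, so it is a homotopy equivalence. It identifies $f_i$ with the inclusion of $Y$ in $S^d\setminus L_i$.

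The winding number around $A_i$, minus that around a chosen component of $B_i$, defines a linear functional on $H_{d-1}(S^d\setminus L_i)$. It vanishes on spherical classes, since $L_i$ is strongly true. It equals $1$ on the cycle $\de U$, which is carried by $Y$. So every index fails (ii), and Lemma \ref{wedge} allows at most $(2n+1)^d$ of them.

For the last assertion, a nonempty packing has $\epsilon\leq\sqrt d$, and then $n\leq2\sqrt d/\epsilon$.
\end{proof}

\section{Embedding Indecomposable and Stably True Links}\label{more}

A link $L\subset S^4$ is \emph{stably true} if there is no $k\geq0$ for which a smoothly embedded 3-sphere in $(S^4\setminus L)\,\#\,k(S^2\times S^2)$ has components of $L$ on both sides. Collapsing the added summands shows that strongly true links are stably true.

\begin{theorem}\label{stable}
The bound of Theorem \ref{main} also holds for $\epsilon$-packings of
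\begin{enumerate}
\item[(a)] links with all components of codimension two, in any dimension $d\geq3$, whose groups $\pi_1(S^d\setminus L_i)$ are not nontrivial free products;
\item[(b)] stably true links, when $d=4$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $U$, $Y$ and $f$ as before. It suffices to show that no index has property (i) of Lemma \ref{wedge}. Suppose that $i$ does.

Take a regular neighborhood of $Y$ missing all the links with $U_j=U$. Inside it choose a regular level $Y'$ of a smooth function equal to $1$ on $A_i$ and $0$ on $B_i$, transverse to $\de D_i$. By (i), every loop in $Y'\cap D_i$ is null-homotopic in $S^d\setminus L_i$. A generic arc in $D_i$ from $A_i$ to $B_i$ meets $Y'$ an odd number of times, so it meets some component $P$ of $Y'\cap D_i$ an odd number of times.

Fix a point of $\de D_i\setminus\de P$. Each component of $\de P$ bounds a connected region of $\de D_i$ missing that point, and any two of these regions are nested or disjoint. Push them into the ball complementary to $D_i$, the larger ones deeper, so that they become disjoint. They cap off $P$ to a closed connected hypersurface $\hat P$ with components of $L_i$ on both sides. Each cap has connected boundary, so $\pi_1\hat P$ is generated by the fundamental groups of $P$ and of the caps. Hence $\pi_1\hat P\to\pi_1(S^d\setminus L_i)$ is trivial.

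In case (a), van Kampen's theorem now presents the link group as the free product of the images of the groups of the two sides. Each factor contains a meridian, which is nonzero in mod 2 homology. This is a contradiction.

In case (b) we use a device familiar from the stable Kneser theorem of Kreck, L\"uck and Teichner \cite{klt}. The 3-manifold $\hat P$ inherits a spin structure from $S^4$. Every closed connected spin 3-manifold can be changed to $S^3$ by surgery on circles with framings compatible with the spin structure \cite{kaplan}. Add the normal of $\hat P$ to these framings and perform surgery on $S^4\setminus L_i$ along the same circles. Each surgery replaces $(S^1\times D^3,S^1\times D^2)$ by $(D^2\times S^2,D^2\times S^1)$, so $\hat P$ becomes an embedded 3-sphere with components of $L_i$ on both sides. The circles are null-homotopic and the result is spin, so the new ambient manifold is $(S^4\setminus L_i)\,\#\,k(S^2\times S^2)$. Thus $L_i$ is not stably true.
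\end{proof}

\section{Embedding Arbitrarily Many True Links}\label{many}

A free product of $N$ nontrivial groups needs $N$ generators, but a direct sum of $N$ nontrivial groups can be cyclic. Once $\pi_2$ of a link complement can contain torsion, this destroys the bound for true links.

\begin{theorem}\label{crt}
For every $d\geq5$ and every $N$, there is a $\frac15$-packing in $I^d$ of $N$ true links, each consisting of a $(d-2)$-sphere and a $2$-sphere.
\end{theorem}

The geometry needed here and in the next section is the following.

\begin{lemma}\label{squeeze}
Let $A_i\cup B_i$ be two-component links in disjoint balls in $S^d$. Suppose an embedded $V\cong S^k\times D^{d-k}$, with $k\geq2$ and $2k+1\leq d$, contains every $B_i$ in its interior and misses every $A_i$. Then an ambient isotopy carries these links to a $\frac15$-packing.
\end{lemma}

\begin{proof}
The interior of $I^d$ contains a Hopf link of round spheres of radius $\frac14$ and dimensions $k$ and $d-k-1$, each passing orthogonally through the center of the other. They are at distance $\frac14$. The core of $V$ is unknotted \cite{wu}, so we may take $V$ to be a standard tubular neighborhood of the first sphere. The complement of the Hopf link is $\de V\times\R$. Stretching the $\R$ factor moves all the $B_i$ as close as we like to the first sphere, and all the $A_i$ to the second.
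\end{proof}

\begin{proof}[Proof of Theorem \ref{crt}]
The group of the 2-twist-spun trefoil contains an element of order three \cite{zeeman}. Spinning preserves knot groups, so the same is true of some knotted $(d-2)$-sphere in $S^d$. Put a copy $A_j$ of this knot in each of $N$ disjoint balls $D_j$. Inside each ball, away from the knot, take a connected sum with $S^2\times S^{d-2}$. Let $M$ be the complement of the knots in the resulting manifold, and put $\Lambda=\Z[\pi_1M]$. Let $t_j$ be the element of order three belonging to $A_j$, and $s_j$ the class of a \emph{fiber} $S^2\times\{x\}$ in the $j$th summand.

A \emph{tubed sphere} in $M$ is obtained from a small round 2-sphere near the base point by joining it, with thin tubes along disjoint arcs, to finitely many distinct oriented fibers. The arcs and orientations determine an element of $\bigoplus_j\Lambda s_j$.

A disjoint collection of tubed spheres, using distinct fibers, is determined up to isotopy by these elements. Indeed, since $d\geq5$, a generic homotopy of the arcs is an isotopy avoiding the spheres. The tube along an arc is determined by the orientations, because the space of oriented 2-planes in $\R^{d-1}$ is simply connected. Fibers in one summand can be permuted by moving the points $x$. Finally, two fibers contributing cancelling terms to the same element can be made adjacent and, after sliding one tube over the other, joined by a short tube. They then form the boundary of a 3-ball which the other arcs generically miss, so they can be removed.

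A tubed sphere is a boundary component of a normally framed 3-manifold made of collars and solid tubes. Pushing along a frame vector gives parallel copies which are again tubed spheres. Normal framings of 2-spheres are unique up to homotopy and orientation, so these copies may be used for handle slides.

Choose distinct primes $m_j=3a_j+1$, and put
\[
\nu_j=1+t_j+t_j^2,\qquad c_j=m_j-a_j\nu_j .
\]
Then $c_j$ has augmentation $1$, and $(1+a_j\nu_j)c_j=m_j$. Choose a tubed sphere $C_j$ representing $c_js_j$, lying in the $j$th modified ball. Let $B_j$ be one more fiber there. If the knot is ignored, $C_j$ is isotopic to a fiber. Surgery on all the $C_j$ therefore restores the balls $D_j$ and the sphere $S^d$, and leaves a link $L_j=A_j\cup B_j$ in each ball.

This link is true. To see it, work with the $j$th ball alone, and let $\Lambda_j$ be the group ring of the original knot group. In $\pi_2$ of the trace of the surgery on the knot complement, $B_j$ generates the module $\Lambda_j/\Lambda_jc_j$. This maps onto $\Lambda_j/(\Lambda_jm_j+\Lambda_j\nu_j)$, which is nonzero since $\Lambda_j$ is free over $\Z[t_j]$. So $B_j$ is essential in $S^d\setminus A_j$, and cannot be split from $A_j$.

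Let $\Sigma$ be a further tubed sphere, representing $s_1+\dots+s_N$. By the Chinese remainder theorem there are positive integers $k_i$ with $k_i\equiv\delta_{ij}\pmod{m_j}$ for all $j$. Then
\[
k_i(s_1+\dots+s_N)-s_i\in\sum_j\Lambda c_js_j .
\]
Sliding over the $C_j$ therefore changes each $B_i$ to a tubed sphere $B_i'$ representing $k_i(s_1+\dots+s_N)$. The same elements are represented by tubing together $k_i$ parallel copies of $\Sigma$, for each $i$, inside a tubular neighborhood of $\Sigma$. Apply the isotopy statement above to these two collections, each taken together with the $C_j$. It gives an embedded $S^2\times D^{d-2}$ in $M\setminus\bigcup C_j$ containing all the $B_i'$. After the surgeries, the slides become an isotopy of $\bigcup B_i$ in the complement of $\bigcup A_i$. So the links $L_i$ satisfy the hypothesis of Lemma \ref{squeeze}.
\end{proof}

\section{Embedding Arbitrarily Many Copies of One Link}\label{one}

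The links just constructed depend on different primes. The packing problem of \cites{packing,mp} concerns copies of one link, and one might still hope for a bound depending on that link. In high dimensions there is none.

\begin{theorem}\label{single}
For every $d\geq44$ there is a true link $L$ of two $(d-2)$-spheres such that, for every $N$, there is a $\frac15$-packing of $N$ copies of $L$ in $I^d$.
\end{theorem}

We build links from complexes by Kervaire's method \cite{kervaire}. In place of the Chinese remainder theorem we use operators satisfying $S_aR_b=\delta_{ab}$, as in Leavitt's algebras \cite{leavitt}. The indices $a,b$ always range over $\{1,2\}$.

\begin{proof}
\emph{The group.} Let $F$ be free of rank two and $H=\langle t\mid t^{15}\rangle\times F$. Let $G=H\rtimes\langle\mu\rangle$, where $\mu$ has infinite order, sends $t$ to $t^2$, and acts on $F$ by the monodromy $\phi$ of the figure-eight knot. Then $\mu$ normally generates $G$. On $H_1F$ the map $\phi$ has trace $3$ and determinant $1$, so $\det(\phi-1)=\det(2\phi-1)=-1$. Hence $\mu-1$ is invertible on $H_1H=\Z/15\oplus\Z^2$ and on $H_2H=\Z/15\otimes\Z^2$. The Wang sequence gives $H_1G=\Z$ and $H_2G=0$. By Hopf's theorem we can kill a basis of the second homology of a presentation complex with 3-cells. This gives a finite 3-complex $K$ with group $G$ which becomes contractible when a 2-cell is attached along $\mu$.

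Let $c\in\Z[H]$ be the fifteenth cyclotomic polynomial in $t$. Its augmentation is $1$. Since $t^{15}-1$ is squarefree mod 2, there is a polynomial $e$ in $t$ with
\[
ec=0,\qquad e\equiv1\pmod{(2,c)}.
\]
Both elements are central in $\Z[H]$, and $e$ is idempotent mod 2.

On the vector space $\mathcal V=\F_{16}[[z]]$ consider the operators $\xi_bg(z)=z^bg(z^2)$. They are injective with independent images, so there are operators $\eta_a$ with $\eta_a\xi_b=\delta_{ab}$. Each $1+\xi_b$ is invertible, since $\xi_b$ raises the order of a series. Each $\eta_a$, like every operator on $\mathcal V$, is a sum of two invertible operators \cite{zelinsky}. Choose a free subgroup $F'\subset F$ with basis $x_1,x_2,y_1,y_2,y_1',y_2'$, and put
\[
H'=\langle t\rangle\times F',\qquad R_b=1+x_b,\qquad S_a=y_a+y_a' .
\]
Send the six generators to the six invertible operators just found, and $t$ to a generator of $\F_{16}^\times$. We obtain a ring homomorphism $\kappa\colon\Z[H']\to\operatorname{End}\mathcal V$ with
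\begin{equation}\label{kappa}
\kappa(S_aR_b)=\delta_{ab},\qquad\kappa(e)=1 .
\end{equation}

\emph{The complexes.} The group $\pi_{20}(S^{11})$ is stable and isomorphic to $(\Z/2)^3$ \cite{toda}. Fix a basis $\theta_0,\theta_1,\theta_2$. For $v$ in $\pi_{11}$ of any space, write $v\theta_j$ for $v\circ\theta_j$. As $\theta_j$ is a suspension, this is linear in $v$ over the group ring, and $2v\theta_j=0$.

Form a complex $P$ from the wedge of $K$, an 11-sphere $p$, and four 20-spheres $w_{ab}$. Attach a 12-cell along $cp$, and four 21-cells along
\begin{equation}\label{Pcell}
S_ap\theta_b+\delta_{ab}\,p\theta_0+cw_{ab}.
\end{equation}
Multiplying by $e$ gives, in $\pi_{20}P$,
\begin{equation}\label{Prel}
S_aep\theta_b=\delta_{ab}\,ep\theta_0 .
\end{equation}

Given a connected complex $T$ and $\omega\in\pi_{20}(T\vee K)$, we \emph{attach a $Q$-piece along $\omega$} as follows. A bar marks elements belonging to the new copy $\bar G$ of $G$. Wedge onto $T\vee K$ two 11-spheres $u_b$ and a 20-sphere $w$. Attach 12-cells along the $\bar cu_b$, and one 21-cell along
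\begin{equation}\label{Qcell}
\sum_b(\bar R_bu_b\theta_0+u_b\theta_b)+\bar cw+\omega .
\end{equation}
Let $Z$ be $P$ with a $Q$-piece attached along $\bar eep\theta_0$. Attaching 2-cells along $\mu$ and $\bar\mu$ makes $Z$ simply connected. It also makes $Z$ acyclic, because $c$ has augmentation $1$. Likewise $P$ becomes contractible when a 2-cell is attached along $\mu$.

\emph{The link.} Thickenings of a finite complex in more than twice its dimension are classified by their stable tangent bundles \cite{wall}*{\S5}. Thus a finite connected 21-complex has a parallelizable $(d+1)$-dimensional thickening, with one handle for each cell, and simple homotopy equivalences between such complexes are realized by diffeomorphisms of these thickenings. The inclusion of the boundary is $(d-21)$-connected.

Thicken $Z$ and attach 2-handles along $\mu$ and $\bar\mu$, with any framings. The result is contractible with simply connected boundary, so it is a ball. The belt spheres $A$ and $B$ of these two handles form a link of $(d-2)$-spheres in $S^d$. Allowing for framings and mirror images, we get at most eight link types; call them the \emph{model links}. It suffices to show that all model links are true, and that there are arbitrarily large $\frac15$-packings of model links. One type then occurs arbitrarily often.

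\emph{Model links are true.} Through degree 20, the homotopy groups of $S^d\setminus(A\cup B)$ are those of $Z$. The homotopy groups of $S^d\setminus B$ are compatibly those of $Z\cup_\mu D^2\simeq Z/P$. Suppose a sphere splits the link, and let $X$ be the side of it adjacent to $B$ in the link complement. Then $X\to Z\to Z/P$ is an isomorphism on homotopy groups through degree 20.

The image of $\pi_1X$ in $G*\bar G$ is a copy of $G$. It has a nontrivial finite normal subgroup, so it lies in a conjugate of a factor. As it projects onto $\bar G$, it equals $\bar G$ after a change of base path. We thus get $\bar G$-equivariant sections of $\pi_kZ\to\pi_k(Z/P)$ for $k=11,20$, commuting with the $\theta_j$. Let $v_b\in\pi_{11}Z$ be the image of $\bar eu_b$. Multiplying the relation \eqref{Qcell} in $Z/P$ by $\bar e$ and applying the section gives
\begin{equation}\label{vrel}
\sum_b(\bar R_bv_b\theta_0+v_b\theta_b)=0 .
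\end{equation}

Enlarge both copies of $K$ to $K(G,1)$'s; relation \eqref{vrel} persists. Omit for a moment the five 21-cells \eqref{Pcell} and \eqref{Qcell}. Since $\Z[t]/(c)$ is free abelian, the universal cover of what remains is homotopy equivalent to a wedge of spheres of dimensions 11, 12 and 20. With $\Lambda=\F_2[G*\bar G]$, its group $\pi_{11}\otimes\F_2$ is
\[
\Pi=(\Lambda/\Lambda c)\,p\oplus(\Lambda/\Lambda\bar c)\,u_1\oplus(\Lambda/\Lambda\bar c)\,u_2 .
\]
Its group $\pi_{20}$ contains the direct sum of $\Pi\theta_0$, $\Pi\theta_1$, $\Pi\theta_2$, each a copy of $\Pi$, and the free module on the five 20-spheres. The left side of \eqref{vrel} must be a combination of \eqref{Qcell} and \eqref{Pcell} over the group ring. Let $\rho,\rho_{ab}\in\Lambda$ be the coefficients, reduced mod 2. Comparing the terms in $\theta_b$ and in $\theta_0$ gives, in $\Pi$,
\[
v_b=\rho u_b+\sum_a\rho_{ab}S_ap,\qquad
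\sum_b\bar R_bv_b=\sum_b\rho\bar R_bu_b+\rho\bar eep+\sum_a\rho_{aa}p .
\]
Substitute the first equation into the second. Right multiplication by $e$ identifies $\Lambda/\Lambda c$ with $\Lambda e$, and similarly with bars.

The $u_1$ component now says that $\rho\bar e$ commutes with $\bar x_1$. Its support is finite, and no element outside $\bar G$ commutes with a nontrivial power of $\bar x_1$. So $\rho\bar e\in\F_2[\bar G]$. Since $v_1$ projects to $\bar eu_1$, it follows that $\rho\bar e=\bar e$. The $p$ component then reads
\begin{equation}\label{last}
\Bigl(\sum_{a,b}\bar R_b\rho_{ab}S_a+\sum_a\rho_{aa}\Bigr)e=\bar ee .
\end{equation}

Define an additive map $\Psi\colon\Lambda\to\operatorname{End}\mathcal V$ by $\Psi(\bar hh')=\kappa(h')\kappa(h)$ for $h,h'\in H'$, and by zero on group elements outside $\bar H'H'$. By \eqref{kappa}, for every $\lambda\in\Lambda$,
\[
\Psi(\bar R_b\lambda S_a)=\delta_{ab}\Psi(\lambda),\qquad\Psi(\lambda e)=\Psi(\lambda).
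\]
Hence $\Psi$ sends the left side of \eqref{last} to $2\sum_a\Psi(\rho_{aa})=0$, and the right side to $1$. This contradiction shows that the link is true.

\emph{The packing.} Let $N=2^\ell$. For each word $i=i_1\dots i_\ell$ in $\{1,2\}$ put
\[
\alpha_i=S_{i_\ell}\cdots S_{i_1},\qquad\beta_i=R_{i_1}\cdots R_{i_\ell},
\]
and take a copy $P_i$ of $P$. Let
\[
\sigma=\sum_i\alpha_ie\,p_i\theta_0\in\pi_{20}\Bigl(\bigvee_iP_i\Bigr),
\]
with the $i$th term taken in $P_i$. For each word $j$, attach a $Q$-piece along $\bar e\bar\beta_j\sigma$. Call the result $Z_N$.

For $\alpha,\beta\in\Z[F']$ write $\langle\beta,\alpha\rangle_{ji}=\bar e\bar\beta\alpha e\,p_i\theta_0$. Here barred factors belong to the $j$th $Q$-piece and the others to $P_i$. The $j$th piece is attached along $\sum_i\langle\beta_j,\alpha_i\rangle_{ji}$. Before attaching its 12-cells and its 21-cell, make the substitution
\[
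u_b\mapsto u_b+\bar e\bar\beta\alpha S_ae\,p_i
\]
for one value of $b$. This is a simple self-equivalence. It fixes $\bar cu_b$, because $\bar c\bar e=0$. By \eqref{Prel} it adds
\[
\langle R_b\beta,\alpha S_a\rangle_{ji}+\delta_{ab}\langle\beta,\alpha\rangle_{ji}
\]
to the attaching class \eqref{Qcell}. Both terms have order at most two, so we may replace the first by the second in that class. Repeating this replaces $\langle\beta_j,\alpha_i\rangle_{ji}$ by $\langle1,1\rangle_{ji}$ if $i=j$, and by zero otherwise. Therefore $Z_N$ is simple homotopy equivalent to a wedge of $N$ copies of $Z$, by an equivalence fixing all copies of $K$.

The thickening of $Z_N$ is thus a boundary connected sum of $N$ thickenings of $Z$. Homotopic collections of circles in its boundary are isotopic. So attaching 2-handles along all $2N$ loops $\mu_i,\bar\mu_i$, with any framings, produces $N$ model links $A_i\cup B_i$ in disjoint balls in $S^d$.

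Now build the same thickening in another way. Thicken $\bigvee P_i$, and represent $\sigma$ by an embedded 20-sphere in the boundary, away from the loops $\mu_i$. Its normal bundle is stably trivial, hence trivial, so it has a neighborhood $V\cong S^{20}\times D^{d-20}$. The $Q$-pieces involve $\bigvee P_i$ only through $\sigma$. By general position, their handles can therefore be attached successively on top of a collar $V\times I$, with framings that keep the manifold parallelizable. Attach the 2-handles along the $\bar\mu_j$ there as well. The resulting cobordism of $V$, relative to its boundary, is simply connected, as are its ends. It is acyclic relative to $V$, again because $c$ has augmentation $1$. By the $h$-cobordism theorem its top is diffeomorphic to $V$. This top contains every $B_j$ and misses every $A_i$, so Lemma \ref{squeeze} completes the proof.
\end{proof}

\section{Embedding Hopf Links}\label{hopf}

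The order of growth in Theorem \ref{main} is attained for $d=3$ by \cite{mp}. For completeness we adapt the binary word construction of that paper to $d\geq4$. The Hopf link $S^{d-2}\cup S^1$ is strongly true, since the universal cover of its complement in $S^d$ is homotopy equivalent to $S^{d-2}$.

\begin{proposition}
For each $d\geq4$ there is $\delta>0$ such that, for all small $\epsilon$, there is an $\epsilon$-packing of at least $e^{\delta\epsilon^{-d}}$ Hopf links $S^{d-2}\cup S^1$ in $I^d$.
\end{proposition}

\begin{proof}
Use coordinates $(\tau,x,y)\in\R\times\R^{d-3}\times\R^2$. For $w\in\{\pm1\}^m$ choose distinct numbers $s_w\in(-1,1)$ and distinct points $x_w\in(0,1)^{d-3}$. In the hyperplane $y_2=0$, let $A_w$ be the boundary of the $(10+s_w)$-neighborhood of $[0,m+1]\times[-1,2]^{d-3}\times\{y_1=-10\}$, smoothed outside its two sheets over this rectangle. These nested spheres form an unlink in $\R^d$. The top sheet of $A_w$ lies at $y=(s_w,0)$.

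For $w'\neq w$ choose $k=k(w,w')$ with $w'_k\neq w_k$. From the disk $|y|\leq5$ remove, for each such $w'$, a thin neighborhood of the ray from $(s_{w'},0)$ in the direction $(0,w'_k)$. What remains is a disk containing $(s_w,0)$ and no other marked point. Let $C_w$ be its smoothed boundary. Choose a smooth function $\tau_w\colon C_w\to[1,m]$ equal to $k(w,w')$ on the part of the slit for $w'$ where $|y|\leq4$. Put
\[
B_w=\{(\tau_w(y),x_w,y):y\in C_w\}.
\]
Within its own slice $x=x_w$, and missing all the spheres, $B_w$ is isotopic to a small meridian of $A_w$. So the $A_w\cup B_w$ are $2^m$ Hopf links in disjoint balls.

Apply a shear $y_2\mapsto y_2+\varphi(\tau,y_1)$, where $|\varphi|\leq1$, $|\de_\tau\varphi|\leq3$, and $\varphi(k,y_1)=w_k$ for $1\leq k\leq m$ and $y_1$ near $s_w$. Each point of $B_w$ is now at distance at least $1$ from the point of the top sheet of $A_w$ with the same $(\tau,x)$. For points that had $|y|\geq4$ this follows from the triangle inequality. For the others, the slit and the sheet have moved by $1$ away from each other. The slope bound then puts $B_w$ at distance at least $\frac14$ from the whole top sheet, and the rest of $A_w$ is at distance at least $1$.

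Everything lies in a box of length $m+O(1)$ and bounded cross-section. Scale this box by $8\epsilon$ and coil it back and forth inside $I^d$, keeping points at distance at least $2\epsilon$ at least $\epsilon$ apart. There is room to do this with $m$ proportional to $\epsilon^{-d}$.
\end{proof}

\end{document}
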